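\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{{\rm e}}
\newcommand{\rd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\So}{\mathfrak S}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cluster estimates do not imply resolvent estimates]{Spectral cluster estimates do not imply uniform resolvent estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed Riemannian manifold, a uniform Sobolev inequality implies a spectral cluster estimate of the corresponding width. We show that the converse is false. In each dimension $n\geq3$ we construct a smooth metric that satisfies the optimal cluster estimate in shrinking windows, but not the associated resolvent estimate. This disproves an equivalence stated by Bourgain, Shao, Sogge and Yao. For windows of unit width, Cuenin proved the converse for Lipschitz metrics. We show that it fails for every weaker modulus of continuity, with a full logarithmic loss for H\"older metrics. We also identify the missing hypothesis: the resolvent estimate is equivalent to stability of the cluster estimate under small $L^{n/2}$ potentials.
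\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq3$. Put $P=\sqrt{-\Delta_g}$ and $q=2n/(n-2)$. Call $\eps:[1,\infty)\to(0,1]$ \emph{admissible} if it is nonincreasing and $\eps(2\lambda)\geq\eps(\lambda)/2$. This paper compares the uniform Sobolev inequality
\begin{align}\label{R}
\|(\Delta_g+(\lambda+\I\mu)^2)^{-1}\|_{L^{q'}\to L^q}\lesssim1,\qquad\lambda\geq1,\quad|\mu|\geq\eps(\lambda),
\end{align}
with the spectral cluster estimate
\begin{align}\label{C}
\|\Pi_{[\lambda-\eps(\lambda),\lambda+\eps(\lambda)]}\|_{L^{q'}\to L^q}\lesssim\eps(\lambda)\lambda,\qquad\lambda\geq1,
\end{align}
where $\Pi_I=\mathbf 1_I(P)$. Both hold if $g$ is smooth and $\eps=1$. In that case \eqref{C} is due to Sogge \cite{So}. Inequality \eqref{R} is due to Dos Santos Ferreira, Kenig and Salo \cite{DKS}, following Kenig, Ruiz and Sogge \cite{KRS} on $\R^n$ and Shen \cite{Sh} on the torus. Endpoint versions are in \cite{BDK,FS}. Whether one can take $\eps(\lambda)\to0$ depends on the geometry; see \cite{BSSY,Hi}.

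Taking imaginary parts shows that \eqref{R} implies \eqref{C}. The converse matters because cluster estimates are known in many more situations than resolvent estimates. The literature contains two statements about it.
\begin{itemize}
\item[(a)] Bourgain, Shao, Sogge and Yao \cite[Theorem 1.3]{BSSY} state that \eqref{R} and \eqref{C} are equivalent for every smooth metric and every admissible $\eps$ tending to zero. This is extended to Lipschitz metrics in \cite[Theorem 4.1]{Cu}.
\item[(b)] Cuenin \cite[Theorem 2.1]{Cu} proves the converse for $\eps=1$ and Lipschitz metrics. He shows that it always holds up to a factor $\log\lambda$, and raises the question of whether it holds in full generality.
\end{itemize}
We show that (a) is false, that the question in (b) has a negative answer at the Sobolev exponent, and that the Lipschitz hypothesis in (b) is sharp.

The gap in (a) concerns the long-time part of the resolvent. With a cutoff $\rho$ equal to one near $0$, its multiplier is a multiple of
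\[
m(\tau)=\int_0^\infty(1-\rho(t))\e^{\I t(\lambda+\I\eps)}\cos(t\tau)\,\rd t .
\]
The argument (see \cite[Section 4.10]{Cu}, which quotes \cite[Lemma 2.6]{BSSY}) uses the bound $|m(\tau)|\lesssim\langle\tau-\lambda\rangle^{-N}+\eps^{-1}\langle(\tau-\lambda)/\eps\rangle^{-N}$. But $m(\tau)=\frac12(\eps+\I(\tau-\lambda))^{-1}+O(1)$ for $|\tau-\lambda|\leq1$, so this bound fails at $\tau-\lambda=\sqrt\eps$. Our first theorem shows that no other argument can close the gap.

Informally, \eqref{C} says that a spectral density is bounded, while \eqref{R} also requires its Hilbert transform to be bounded. We therefore need a metric whose density has a jump. The difficulty is to keep \eqref{C} at all other frequencies and for all test functions.

The smooth example has thin families of almost closed geodesics, whose actions are prescribed by Abel inversion, as for Zoll surfaces \cite{Be}. We choose the actions so that their distribution modulo $2\pi$ is a sawtooth. The relation between such families and the spectrum is classical; see \cite{CdV,SZ,STZ}. The nonsmooth example surrounds a point with weak spherical gratings on many scales, of the oscillating type that goes back to von Neumann and Wigner. We analyze them with Pr\"ufer variables, as in \cite{KLS}. The gratings are tuned so that their transfer matrices are shears. This makes the Green function large without amplifying any generalized eigenfunction.

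\section{Main results}

We write $\So(z)=(\Delta_g+z^2)^{-1}$.

\subsection{Shrinking windows}

\begin{theorem}\label{smooth}
Let $n\geq3$. There are a smooth metric on $S^1\times S^{n-1}$, an admissible function $\eps(\lambda)\to0$ and a sequence $\lambda_j\to\infty$ such that \eqref{C} holds, but
\[
\|\So(\lambda_j+\I\eps(\lambda_j))\|_{L^{q'}\to L^q}\gtrsim\frac{\log(1/\eps(\lambda_j))}{\log\log(1/\eps(\lambda_j))}.
\]
In particular, \eqref{R} fails.
\end{theorem}

\begin{remark}
The lower bound is nearly optimal. For smooth metrics, \eqref{C} implies \eqref{R} with $\log(2/\eps(\lambda))$ on the right; see Proposition \ref{upper}.
\end{remark}

\begin{remark}
Theorem \ref{smooth} contradicts \cite[Theorem 1.3]{BSSY} and the case $\eps<1$ of \cite[Theorem 4.1]{Cu}. It does not contradict the resolvent estimates stated there for particular geometries, such as tori or manifolds of nonpositive curvature. It shows that they cannot be derived from \eqref{C} alone.
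\end{remark}

\subsection{Nonsmooth metrics}

\begin{theorem}\label{rough}
Let $M$ be any closed manifold of dimension $n\geq3$. Let $\omega$ be a concave modulus of continuity with $\omega(t)/t\to\infty$ as $t\to0$. There is a metric on $M$, smooth outside one point and with modulus of continuity $O(\omega)$, that satisfies Sogge's estimates
\begin{align}\label{Sogge}
\|\Pi_{[\lambda,\lambda+1]}\|_{L^2\to L^p}\lesssim\lambda^{\frac{n-1}2-\frac np},\qquad\lambda\geq1,\quad\tfrac{2n}{n-2}\leq p\leq\infty,
\end{align}
while for some sequence $\lambda_i\to\infty$,
\[
\|\So(\lambda_i+\I)\|_{L^{q'}\to L^q}\gtrsim\log\big(\lambda_i\,\omega(1/\lambda_i)\big)\to\infty.
\]
\end{theorem}

\begin{remark}
Thus ``Lipschitz'' cannot be replaced by ``log-Lipschitz'' in \cite[Theorem 2.1]{Cu}. For $\omega(t)=t^s$ with $s<1$, the loss is $\log\lambda_i$. Hence the logarithm in the abstract bound \cite[Proposition 3.3]{Cu} is attained by Laplace--Beltrami operators.
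\end{remark}

\begin{remark}
We do not prove Sogge's estimates for this metric when $p<2n/(n-2)$. Theorem \ref{rough} therefore leaves open whether their validity for all $p\geq2$ simultaneously would force \eqref{R}.
\end{remark}

\subsection{Stability under perturbations}
For real $V\in L^{n/2}(M)$, define $H_V=-\Delta_g+V$ by quadratic forms, and put $\Pi^V_{[a,b]}=\mathbf 1_{[a^2,b^2]}(H_V)$. The following equivalence can replace statement (a).

\begin{theorem}\label{stability}
Let $g$ be bounded, measurable and uniformly elliptic, and let $\eps$ be admissible. Then \eqref{R} holds if and only if there is $\eta>0$ such that \eqref{C} holds for $\Pi^V$, uniformly over all real $V$ with $\|V\|_{L^{n/2}}\leq\eta$.
\end{theorem}

\begin{remark}
That resolvent estimates survive such perturbations is known \cite{BHSS,Cu}. The other direction is a Birman--Schwinger argument. It shows that the cluster estimates of Theorems \ref{smooth} and \ref{rough} are not uniform over any ball of potentials in $L^{n/2}$.
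\end{remark}

\subsection{Overview of results}
The table records when \eqref{C} implies \eqref{R}.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Metric & Window & Implication & Reference\\ \hline
Lipschitz & $\eps=1$ & true & \cite{Cu}\\ \hline
any weaker modulus & $\eps=1$ & false & Theorem \ref{rough}\\ \hline
$C^\infty$ & $\eps\to0$ & false & Theorem \ref{smooth}\\ \hline
$L^\infty$ & admissible & true iff \eqref{C} is stable & Theorem \ref{stability}\\ \hline
\end{tabular}
\end{center}

\subsection{Outline of the paper}
Section \ref{abs} contains the proof of Theorem \ref{stability}. Sections \ref{sec:smooth} and \ref{sec:rough} prove Theorems \ref{smooth} and \ref{rough}, and can be read independently of each other.

\subsection{Notation}
We write $\|\cdot\|_{p\to r}$ for the $L^p\to L^r$ norm and set $\check\chi(t)=\int\chi(\sigma)\e^{\I t\sigma}\rd\sigma$. The spherical harmonics of degree $\ell$ on $S^{n-1}$ form a space of dimension $d_\ell$, and $\nu=\ell+(n-2)/2$. The round metric is $g_S$. We fix an even $\rho\in C_c^\infty(-1,1)$ that equals one near $0$.

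\section{Abstract results}\label{abs}

If $B$ commutes with $P$, then factoring through $L^2$ gives
\begin{align}\label{mult}
\|B\Pi_I\|_{p'\to p}\leq\|B\Pi_I\|_{2\to2}\|\Pi_I\|_{p'\to p}.
\end{align}
For $z=\lambda+\I\mu$ with $\lambda\geq1$ and $0<\mu\leq1$, we have
\begin{align}\label{split}
\So(z)=\frac1{\I z}\int_0^\infty\rho(t)\e^{\I tz}\cos(tP)\,\rd t+\frac\pi{\I z}\big(m_\mu(P-\lambda)+m_\mu(-P-\lambda)\big).
\end{align}
Here $\check m_\mu(t)=\mathbf 1_{t>0}(1-\rho(t))\e^{-\mu t}$, so that
\begin{align}\label{mmu}
|m_\mu(\sigma)|\lesssim_N(\mu+|\sigma|)^{-1}\langle\sigma\rangle^{-N}.
\end{align}
For smooth $g$, the first term of \eqref{split} is bounded $L^{q'}\to L^q$, uniformly in $z$. This is \cite[Theorem 2.1]{BSSY}, which is proved with the Hadamard parametrix and is not affected by the gap. By Sogge's estimates, the choice of $\rho$ is immaterial.

\begin{proposition}\label{upper}
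If $g$ is smooth and \eqref{C} holds, then $\|\So(\lambda+\I\mu)\|_{q'\to q}\lesssim\log(2/\eps(\lambda))$ for $|\mu|\geq\eps(\lambda)$.
\end{proposition}

\begin{proof}
By \cite{DKS} and conjugation we may assume $0<\mu\leq1$. Apply \eqref{mult} and \eqref{mmu} in \eqref{split}. Use windows of width $\eps(\lambda)$ where $|\sigma|\leq1$, and unit windows elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Put $\So_V(z)=(z^2-H_V)^{-1}$. If \eqref{R} holds, a Neumann series gives it for $\So_V$ when $\|V\|_{L^{n/2}}$ is small. Its imaginary part yields \eqref{C} for $\Pi^V$.

Conversely, assume the uniform cluster estimate. Decrease $\eta$ so that $H_V+1\gtrsim1-\Delta_g$. Then
\begin{align}\label{imag}
\|\im\So_V(z)\|_{q'\to q}\leq C
\end{align}
for $z$ in the region of \eqref{R}. Indeed, the multiplier has modulus $2\lambda|\mu|\,|z^2-E|^{-2}$. If $|\mu|\leq\lambda$ and $\lambda^2/4\leq E\leq4\lambda^2$, sum \eqref{mult} over windows of width $\eps(\lambda)$. In the other cases, and for bounded $\lambda$, the multiplier is $O((2+E)^{-1})$ and Sobolev's inequality applies.

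Write $\So(z)=A+\I B$ with $A,B$ self-adjoint. Choose a bounded $f$ with $\|f\|_{q'}=1$ and $|\langle Af,f\rangle|\geq\|A\|_{q'\to q}/4$. Let $W=|f|^{1-q'/2}$, so that $\|W\|_{L^n}=1$. The compact operator $WAW$ has a unit eigenvector $e$ with eigenvalue $\kappa$, where $|\kappa|\geq\|A\|_{q'\to q}/4$. It suffices to show that $|\kappa|\geq1/\eta$ implies $|\kappa|\leq C$.

Take $V=W^2/\kappa$, and put $G=W\So W$, $G_V=W\So_VW$ and $B'=WBW$. The resolvent identity gives $(1+G_V/\kappa)(1-G/\kappa)=1$. Hence
\[
y:=(1-G/\kappa)e=-\I B'e/\kappa\quad\text{satisfies}\quad(1+G_V/\kappa)y=e.
\]
Pair this with $y$ and take imaginary parts. By \eqref{imag}, H\"older's inequality and the semidefiniteness of $B'$,
\[
|\langle B'e,e\rangle|=|\im\langle G_Vy,y\rangle|\leq C\|y\|^2\leq C^2\kappa^{-2}|\langle B'e,e\rangle|.
\]
The left side is nonzero, because $B$ is definite and $We\neq0$. Thus $|\kappa|\leq C$.
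\end{proof}

\section{A smooth counterexample}\label{sec:smooth}

\subsection{Metrics with prescribed action}
Let $r_0=13/10$ and $a_0=1/4<\cos r_0$. Let $\zeta$ be a smooth nondecreasing function that equals $0$ for $r\leq\pi/3$, equals $1$ for $r\geq r_0$, and is real analytic in between. Put $a=(1-\zeta)\cos r+\zeta a_0$ on $[0,r_0]$. Extend $a$ to a smooth even function on $\R/2r_0\Z$. Note that $a'<0$ on $(0,r_0)$.

Let $F$ be a function on $(0,1]$ that vanishes on $(0,1/2]$ and has $F(1)=F'(1)=0$. With $\tilde F(x)=F(\sqrt x)$, define
\[
h(x)=\frac2\pi x\sqrt{1-x}\int_x^1\frac{\tilde F''(y)}{\sqrt{y-x}}\,\rd y,\qquad b=1+h(a^2),\qquad g=b^2\rd r^2+a^2g_S.
\]
The substitution $y=x+(1-x)t$ shows that $h$ is smooth up to $x=1$ if $F$ is. Also, $h$ is analytic for $x<1/4$. We always assume $\|F\|_{C^{N_0}}\leq c_0$, with $N_0$ large and $c_0$ small. The standard asymptotic results used below involve only finitely many derivatives of $g$, so they are uniform in $F$.

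Put $v(s,r)=(1-s^2/a(r)^2)^{1/2}$. For $a_0<s<1$, the action and duration of a half oscillation are
\[
I(s)=\int_{\{a>s\}}bv\,\rd r,\qquad t(s)=\int_{\{a>s\}}\frac bv\,\rd r=I(s)-sI'(s).
\]
We have
\begin{align}\label{action}
I(s)=\pi(1-s)+F(s),\qquad1/2\leq s<1.
\end{align}
The first term is the action of the round sphere. Substituting $x=\cos^2r$ and using Fubini, the contribution of $h$ is
\[
\int_{s^2}^1\frac{h(x)\sqrt{x-s^2}}{x\sqrt{1-x}}\,\rd x=\int_{s^2}^1\tilde F''(y)(y-s^2)\,\rd y=F(s).
\]
On $(a_0,1/2)$ the function $I$ is analytic, because $b/|a'|$ is an analytic function of $a$ there. Moreover $I'(s)\to-\infty$ as $s\searrow a_0$, because $a'(r_0)=0$.

\subsection{Kernel asymptotics}
For a Schwartz function $\chi$, the kernel of $\chi(P-\lambda)$ has the form
\[
(a(r)a(r'))^{-\frac{n-1}2}\sum_\ell k_\ell(r,r')Z_\ell(\omega,\omega'),
\]
where $Z_\ell$ is the zonal kernel on $S^{n-1}$ and $|r|,|r'|\leq r_0$. Put $s=\nu/\lambda$. Given $\eta>0$, call $\ell$ \emph{regular} if
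\[
\eta\leq s\leq\min(a(r),a(r'))-\eta\quad\text{and}\quad|s-a_0|\geq\eta.
\]

\begin{lemma}\label{WKB}
As $\lambda\to\infty$, uniformly for regular $\ell$,
\begin{align}\label{paths}
k_\ell(r,r')=\frac1{2\pi\sqrt{v(s,r)v(s,r')}}\sum_{k\in\Z}\sum_\pm\check\chi(kt\pm t_k)\,\e^{\I(k\Theta\pm\lambda\Phi_k)}+o(1),
\end{align}
where $\Phi_k=\int_{r_k}^rbv$ and $t_k=\int_{r_k}^rb/v$. For $s>a_0$ we have $r_k=(-1)^kr'$, $t=t(s)$ and $\Theta=\lambda I(s)-\pi/2$. For $s<a_0$ we have $r_k=r'+2kr_0$ and $t=\Theta=0$.

The remaining $\ell$ contribute at most
\[
(C\eta^{1/4}+o(1))\lambda^{n-1}\sum_{m\in\Z}\sup_{[m,m+1]}|\chi|
\]
to the kernel. This stays true if they are multiplied by factors of modulus at most one.
\end{lemma}

\begin{proof}
We use the classical WKB asymptotics for simple turning points \cite{Ol,Ya}. For $s>a_0$, the eigenvalues of $P$ with $\tau_i=\lambda+\sigma_i$ and $\sigma_i$ bounded satisfy
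\[
t\sigma_i+\Theta=\pi i+o(1),\qquad i\in\Z.
\]
The normalized radial eigenfunctions, multiplied by $a^{(n-1)/2}$, are
\[
\sqrt{\frac2{tv}}\,\cos\Big(\lambda\int_0^rbv+\sigma_i\int_0^r\frac bv-\frac{\pi i}2\Big)+o(1).
\]
Poisson summation in $i$ gives \eqref{paths}. For $s<a_0$ there are no turning points. The same computation applies to the solutions $v^{-1/2}\exp(\pm\I(\lambda\int bv+\sigma_i\int b/v))$ with the periodicity condition.

For the last assertion, use the pointwise Weyl bound with a pseudodifferential cutoff \cite{SZ}. In a unit window near $\lambda$, the modes with $s$ in a fixed finite union $E$ of intervals contribute at most $(C|E_x|+o(1))\lambda^{n-1}$ to the diagonal at $x$. Here $E_x\subset S_x^*M$ is the set of directions with angular momentum in $\overline E$. At whichever of the two points has the smaller value of $a$, the nonregular modes have $|E_x|\lesssim\sqrt\eta$. Now apply the Cauchy--Schwarz inequality.
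\end{proof}

Laplace's integral for Gegenbauer polynomials writes $|S^{n-1}|Z_\ell(\omega,\omega')/d_\ell$ as an average of powers $w^\ell$ with $|w|\leq1$. By the maximum principle, it is therefore enough to bound sums $\sum_\ell d_\ell k_\ell\e^{\I\alpha\ell}$, uniformly in $\alpha\in\R$. The next lemma does this.

\begin{lemma}\label{vdC}
Let $J$ be a compact interval and $\mathcal P\subset C^2(J)$ a compact set. Assume that $f''\neq0$ almost everywhere for each $f\in\mathcal P$. For every $\gamma>0$ there is $D$ such that
\[
\Big|\sum_{x\in J'\cap(x_0+N^{-1}\Z)}A(x)\e^{\I(\Lambda f(x)+\alpha x)}\Big|\leq\gamma N\|A\|_{C^1}
\]
for all subintervals $J'\subset J$ and $x_0,\alpha\in\R$, provided that $\operatorname{dist}(f,\mathcal P)\leq1/D$ and $D\leq\Lambda\leq N^2/D$.
\end{lemma}

\begin{proof}
By compactness, it suffices to treat a neighborhood of one element of $\mathcal P$. Outside a set of measure $\gamma/2$, the interval $J$ is a finite union of intervals on which $|f''|$ is bounded below throughout this neighborhood. On these, van der Corput's second derivative test \cite[Theorem 2.2]{GK} and partial summation give $O(\Lambda^{1/2}+N\Lambda^{-1/2})$.
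\end{proof}

We call a term of \eqref{paths} \emph{negligible} if Lemma \ref{vdC} bounds its sum against $d_\ell\e^{\I\alpha\ell}$ by $\gamma\lambda^{n-1}$. Here $\gamma$ may be prescribed in terms of the constants already chosen. To apply the lemma, we cover the range of $s$ by fixed intervals of length $\eta/2$. The function $F$ ranges over a compact subset of $C^{N_0-1}$.

We will use repeatedly that the functions $\Phi_k/(r-r_k)$, extended by continuity to $r=r_k$, form a compact family. They are analytic for $0<s<\min a$, the minimum being taken between $r_k$ and $r$. Their second derivatives in $s$ are strictly negative.

\subsection{The inductive step}
We define $F$ successively on intervals $[s_j,s_{j+1}]$, where $s_1=1/2$ and $s_j\nearrow1$. On each of them $F$ will be flat at the endpoints, and analytic and nonzero in the interior. Let $x_*$ be a point with $r=0$.

\begin{proposition}\label{step}
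Suppose that $F$ has been defined in this way up to $s_j$, and let $T$ be a large integer. One can choose $s_{j+1}$ with $1-s_{j+1}\leq1/T$, arbitrarily large numbers $\Lambda_j$ and $\lambda_j\geq T\Lambda_j$, and $F$ on $[s_j,s_{j+1}]$ arbitrarily small in any given $C^N$, with the following property. For every continuation of $F$ with $\|F\|_{C^{N_0}}\leq c_0$,
\begin{align}
\|\Pi_{[\lambda-1/T,\lambda+1/T]}\|_{q'\to q}&\leq C\lambda/T\qquad\text{for all }\lambda\geq\Lambda_j/2,\label{up}\\
|m_{1/T}(P-\lambda_j)(x_*,x_*)|&\geq\lambda_j^{n-1}\big(c\sqrt{1-s_j}\,\log T-1\big).\label{low}
\end{align}
The constants $c,C>0$ are independent of $j$ and $T$.
\end{proposition}

\begin{proof}
Choose $\eta\leq(1-s_j)/4$ small in terms of $T$. Put $s_{j+1}=1-\eta$ and $J=[s_j,s_{j+1}]$. All regular $\ell$ then have $s\leq s_{j+1}$. Let $\phi$ be smooth, supported in $J$, and positive and analytic in its interior. The function
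\[
\varrho(x)=1+\frac14\sum_{m=1}^T\frac{\sin2mx}m
\]
takes values in $[1/2,3/2]$. Let $\Xi$ be the inverse of $x\mapsto\int_0^x\varrho$. Then $2/3\leq\Xi'\leq2$, and $\Xi(y)=y+\xi(y)$ with $\xi$ analytic, nonconstant and $2\pi$-periodic. Define
\[
F=\lambda_j^{-1}\,\Xi(Q\phi)\quad\text{on }J,\qquad\lambda_j\in\Z+\tfrac{n-1}2.
\]
With $w=\lambda/\lambda_j$, formula \eqref{action} gives
\[
\Theta=\beta_\ell+w\,\Xi(Q\phi(s))\quad\text{for }s\in J,\qquad\beta_\ell=\pi(\lambda-\nu-\tfrac12).
\]
Note that $\beta_\ell$ is linear in $\ell$.

We choose large constants $w_1$, $M$, $Q$ and $\lambda_j$, in this order. We require $W:=Q/M\geq2T$ and set $\Lambda_j=2\lambda_j/W$. Only $\lambda\geq\lambda_j/W$ is considered, so $\lambda$ tends to infinity with $\lambda_j$. On $J$ we have $t(s)=\pi+o(1)$ in this limit.

We apply \eqref{paths} to three functions. The first is $m_{1/T}$. The second is $\chi_0$, defined by $\check\chi_0=\rho$. The third is $\chi_T(\sigma)=\chi(T\sigma)$, where $\chi\geq\mathbf 1_{[-1,1]}$ is fixed and $\check\chi\in C_c^\infty$. Up to arbitrarily small errors, only finitely many $k$ occur.

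\smallskip
\emph{Step 1. Direct paths, and the range $s<s_j$.}
If $s<a_0$ or $k=0$, the phase is $\pm\lambda\Phi_k$. The term is negligible unless $\lambda|r-r_k|\leq M$.

If $k\neq0$ and $a_0<s<s_j$, the phase is $\lambda f$ plus a constant, where $f=kI\pm\Phi_k$. We claim that $f''\neq0$ almost everywhere. On $(a_0,1/2)$ this holds because $f$ is analytic and $f'$ is unbounded at $a_0$. Suppose that $f''$ vanished identically on the part of $(s_i,s_{i+1})$ where it is defined. Letting $s\searrow s_i$ would give $\Phi_k''(s_i)=0$. Then $r=r_k$ and $F''\equiv0$ there, a contradiction. So all these terms are negligible for large $\lambda$.

\smallskip
\emph{Step 2. The range $s\in J$, $w\geq w_1$, $k\neq0$.}
Discard a set of small measure on which $\phi'$ is small. Cut the rest into cells $s=s_0+x/Q$, $0\leq x\leq1$. Up to linear terms, the phase on a cell is
\[
kw\big(\xi(y_0+\phi'(s_0)x)+O(Q^{-1})\big)+\Lambda'\big(x^2+O(Q^{-1})\big),
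\]
with errors in $C^2$ and $|\Lambda'|\lesssim\lambda$. Consider the functions $\alpha_1\xi(y_0+c'x)+\alpha_2x^2$, where $|\alpha_1|+|\alpha_2|=1$ and $c'$ lies in a compact subset of $\R\setminus\{0\}$. They satisfy the hypothesis of Lemma \ref{vdC}, since $\xi''$ is analytic and nonconstant. Apply the lemma with $N=\lambda/Q$. All these terms are negligible once $w_1$ and $Q$ exceed a bound that depends only on the data fixed before them.

\smallskip
\emph{Step 3. The range $s\in J$, $w\leq w_1$.}
Expand
\begin{align}\label{Fourier}
\e^{\I kw\Xi(y)}=\sum_{m\in\Z}c_m(kw)\,\e^{\I(kw+m)y}.
\end{align}
The series converges absolutely, uniformly for the $k$ and $w$ in question. Up to linear terms, the resulting phases are $\vartheta Q\phi\pm\lambda\Phi_k$ with $\vartheta=kw+m$. Letting $s\searrow s_j$ as in Step 1 shows that every nontrivial combination of $\phi$ and $\Phi_k/(r-r_k)$ has nonzero second derivative almost everywhere. Hence a term with such a phase is negligible unless
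\begin{align}\label{survive}
|\vartheta|Q\leq M\quad\text{and}\quad\lambda|r-r_k|\leq M.
\end{align}
The constant $M$ does not depend on $Q$.

\smallskip
\emph{Step 4. Proof of \eqref{up}.}
By Poisson summation, the function
\[
G(x)=\sum_k\check\chi_T(\pi k)\e^{\I kx}
\]
is nonnegative. Its mean is $\check\chi(0)/T$. Let $\theta$ be a Schwartz function whose Fourier transform equals one on $[-1,1]$. We define a multiplier $\bar G$ depending on $\ell$ and on the parity $\varepsilon\in\{0,1\}$ under the isometry $\mathcal R:r\mapsto-r$. If $s\in J$ and $w\leq w_1$, put
\[
\bar G=\int G\big(\beta_\ell+\pi\varepsilon+w\,\Xi(Q\phi(s)-y)\big)\,\theta(y/W)\,\frac{\rd y}W.
\]
Otherwise put $\bar G=\check\chi(0)/T$. Since $wW\geq1$ and $\Xi'\approx1$, we have $|\bar G|\lesssim1/T$. By \eqref{mult} and Sogge's estimates,
\[
\|\bar G\chi_0(P-\lambda)\|_{q'\to q}\lesssim\lambda/T.
\]

Let $E=\chi_T(P-\lambda)-\bar G\chi_0(P-\lambda)$. We claim that
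\begin{align}\label{Esup}
\|E\|_{1\to\infty}\lesssim\eta^{1/4}\lambda^{n-1}.
\end{align}
Lemma \ref{WKB} handles the nonregular $\ell$. Where $\bar G$ is constant, Steps 1 and 2 leave only direct paths with $\lambda|r-r_k|\leq M$. These have amplitude $\check\chi(0)/T+o(1)$ in both operators, so they cancel.

In the remaining range, \eqref{Fourier} gives
\[
\bar G=\sum_{k,m}\check\chi_T(\pi k)\,\e^{\I k\beta_\ell}\,c_m(kw)\,\widehat\theta(W\vartheta)\,\e^{\I\vartheta Q\phi(s)}\,\mathcal R^k,\qquad\vartheta=kw+m.
\]
Thus both kernels are sums of terms of the kind treated in Step 3, with coefficient sums bounded independently of $M$ and $Q$. Only terms satisfying \eqref{survive} need to be kept. For them $t_k=o(1)$. So only the direct paths of $\chi_0(P-\lambda)$ contribute, with amplitude one, while the $k$th term of $\chi_T(P-\lambda)$ has amplitude $\check\chi_T(\pi k)+o(1)$. Also $\widehat\theta(W\vartheta)=1$ for these terms. They therefore cancel up to $o(1)$, which proves \eqref{Esup}.

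Let $q_n=2(n+1)/(n-1)<q$. Sogge's estimates and \eqref{mult} give $\|E\|_{q_n'\to q_n}\lesssim\lambda^{2/q_n}$. Interpolating with \eqref{Esup},
\[
\|E\|_{q'\to q}\lesssim\eta^{\frac14(1-q_n/q)}\lambda\leq\lambda/T
\]
if $\eta$ is small enough. Since $\chi_T\geq\mathbf 1_{[-1/T,1/T]}$, this proves \eqref{up}.

\smallskip
\emph{Step 5. Proof of \eqref{low}.}
Take $\lambda=\lambda_j$, so that $w=1$, and take $r=r'=0$. By \eqref{mmu}, the nonregular $\ell$ contribute $O(T\eta^{1/4}\lambda^{n-1})$. The direct path contributes nothing, since $\check m_{1/T}(0)=0$. By Steps 1 and 3, only $s\in J$ and $\vartheta=0$ remain. The corresponding coefficient is
\[
c_{-k}(k)=\frac1{2\pi}\int_0^{2\pi}\varrho(x)\e^{\I kx}\,\rd x.
\]
For $k\geq1$ it equals $\I/(8m)$ if $k=2m\leq2T$, and it vanishes otherwise. Our choice of $\lambda_j$ gives $\e^{2\I\beta_\ell}=1$. Up to an error of at most $\lambda^{n-1}$, the diagonal value is therefore
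\[
\I c_n\lambda^{n-1}\int_J\frac{s^{n-2}\,\rd s}{\sqrt{1-s^2}}\ \sum_{m=1}^T\frac{\e^{-2\pi m/T}}m,\qquad c_n>0.
\]
This proves \eqref{low}.
\end{proof}

\subsection{Proof of Theorem \ref{smooth}}
Apply Proposition \ref{step} inductively. Take $T_j>T_{j-1}$ so large that $\sqrt{1-s_j}\geq1/\log\log T_j$, and take $\Lambda_{j+1}>\lambda_j$. Make the $j$th piece of $F$ smaller than $2^{-j}c_0$ in $C^{N_0+j}$. Then $F$ is smooth and flat at $1$, so $g$ is smooth.

Put $T_0=1$ and $\eps=1$ on $[1,\Lambda_1]$, and let
\[
\eps(\lambda)=\max\Big(\frac1{T_j},\frac{\Lambda_j}{T_{j-1}\lambda}\Big),\qquad\Lambda_j\leq\lambda\leq\Lambda_{j+1}.
\]
This function decreases to zero and $\lambda\eps(\lambda)$ is nondecreasing, so it is admissible. Moreover $\eps(\lambda_j)=1/T_j$. Summing \eqref{up} over $O(\eps(\lambda)T_j)$ windows gives \eqref{C}.

By Bernstein's inequality,
\[
|m_{1/T_j}(P-\lambda_j)(x_*,x_*)|\lesssim\lambda_j^{n-2}\|m_{1/T_j}(P-\lambda_j)\|_{q'\to q}+1.
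\]
Together with \eqref{split} and \eqref{low}, this yields $\|\So(\lambda_j+\I/T_j)\|_{q'\to q}\gtrsim\log T_j/\log\log T_j$ for large $j$.\qed

\section{A nonsmooth counterexample}\label{sec:rough}

We first work on $\R^n$, with
\[
g=\rd r^2+a(r)^2g_S,\qquad a(r)=r\e^{\sigma(r)},
\]
where $\sigma$ is supported in $r\leq1$.

\subsection{The gratings}
For $\kappa\in C_c^\infty((1,2);\C)$, let $U[\kappa]$ be the real-linear map $Z(1)\mapsto Z(2)$ defined by $Z'=\kappa\overline Z$. It lies in $SL_2(\R)$, and $U[-\kappa]=\I U[\kappa]\I^{-1}$. Fix small constants $0<\beta\ll\alpha\ll1$. Put $f=\e^{-\I\alpha}$, and use coordinates $Z=(X+\I Y)f$. We need two profiles.

The first rotates $1$ to $f$ at maximal speed. Let $k\geq0$ be $\alpha$ times a fixed bump of integral one, and put
\[
\kappa_0(x)=-\I k(x)\exp\Big(-2\I\int_1^xk\Big).
\]
Then $U[\kappa_0]1=f$. If $\kappa_0$ is multiplied by any function of modulus one, the argument of a solution changes by at most $\int|\kappa_0|=\alpha$.

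The second is a profile $\kappa_1$ with $\|\kappa_1\|_{C^1}\leq\beta$ such that $U[\kappa_1]$ is a shear
\[
S:(X,Y)\mapsto(X+cY,Y),\qquad0<c<1.
\]
To construct it, take four disjoint bumps with small complex coefficients. Then $U[\kappa]=\e^{A_4}\cdots\e^{A_1}$, where the $A_i$ are arbitrary small symmetric traceless matrices. The rotation in the polar decomposition of $\e^{A_2}\e^{A_1}$ is generated by $\frac12[A_2,A_1]$ to leading order, so it takes all small angles. Hence every small rotation is a product of three such factors. Every matrix in $SL_2(\R)$ near the identity is then a product of four.

Given a large $\lambda$, let
\begin{gather*}
R_0^{-1}=\min(\lambda\omega(1/\lambda),\lambda^{1/4}),\qquad J=\lfloor\tfrac12\log_2R_0^{-1}\rfloor,\\
R_j=2^{j-1}J^{10}R_0\quad(1\leq j\leq J).
\end{gather*}
Put $\kappa_j=\kappa_1$ for $j\geq1$, and define
\[
\sigma_\lambda(r)=\frac2{n-1}\sum_{j=0}^J\frac1{\lambda R_j}\,\im\big(\I^{1-n}\kappa_j(r/R_j)\e^{2\I\lambda r}\big).
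\]
We call the $j$th summand a \emph{grating}. As $\lambda\to\infty$, the support of $\sigma_\lambda$ shrinks to the origin, and $J\approx\log(\lambda\omega(1/\lambda))$.

Finally let $\sigma=\sum_i\sigma_{\lambda_i}$, where $\lambda_i$ increases very rapidly. In particular, $\sigma_{\lambda_{i+1}}$ is supported in $r\ll1/\lambda_i$. One more condition on $\lambda_{i+1}$ is imposed below. We have
\[
|\sigma_\lambda|\lesssim\omega(1/\lambda),\qquad|\sigma_\lambda'|+|\sigma_\lambda|/r\lesssim\lambda\omega(1/\lambda).
\]
The supports are disjoint and $\omega$ is concave, so $g$ has modulus of continuity $O(\omega)$. Also $a'=1+O(\alpha)$.

\subsection{No radial solution is amplified}
Let $\mu\geq1$ and $\Lambda=\ell(\ell+n-2)$. Consider real solutions of
\begin{align}\label{ODE}
\psi''+(n-1)\frac{a'}a\psi'+p^2\psi=0,\qquad p^2=\mu^2-\Lambda/a^2.
\end{align}
The \emph{regular} solution is the one with finite energy at the origin. For $r\geq r_\ell:=C_0(\ell+1)/\mu$, with $C_0$ large, $p$ is nondecreasing and comparable to $\mu$. There we choose $\Phi$ with $\Phi'=p$ and put
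\[
Z=(a^{n-1}p/\mu)^{1/2}(\psi-\I\psi'/p)\e^{-\I\Phi}.
\]
A computation turns \eqref{ODE} into
\begin{align}\label{Z}
Z'=\gamma\e^{-2\I\Phi}\,\overline Z,\qquad\gamma=\frac12\Big(n-1+\frac\Lambda{a^2p^2}\Big)\Big(\frac1r+\sigma'\Big).
\end{align}

\begin{proposition}\label{noamp}
The regular solution satisfies $|Z(r)|\lesssim|Z(\infty)|$ for $r\geq r_\ell$, uniformly in $\ell$ and $\mu$.
\end{proposition}

\begin{proof}
We use the following comparison principle, which follows by integrating by parts in Duhamel's formula. Suppose that two equations $Z'=\gamma_i\overline Z$ on an interval have $\|\gamma_i\|_{L^1}\lesssim1$. Then their propagators differ by $O(\sup_r|\int^r(\gamma_1-\gamma_2)|)$.

\smallskip
\emph{Step 1. Nonresonant gratings.}
The factor $n-1+\Lambda/(a^2p^2)$ is bounded and monotone. By the first derivative test, the term of \eqref{Z} containing $1/r$ has primitive $O(1/(\mu r))$ on each dyadic interval. On a grating with parameters $\lambda,R,\kappa$ we have
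\begin{align}\label{sigma}
\tfrac{n-1}2\sigma'=2R^{-1}\,\mathrm{Re}\big(\I^{1-n}\kappa(r/R)\e^{2\I\lambda r}\big)+O(\lambda^{-1}R^{-2}).
\end{align}
Put $s=\Lambda/(\mu R)$ and $\delta=(\mu-\lambda)R$. On $[R,2R]$ we have $p'\approx s/R^2$ and $|p-\mu|\lesssim s/R$. By van der Corput's tests, the propagator over any subinterval of $[R,2R]\cap[r_\ell,\infty)$ differs from the identity by
\begin{align}\label{nonres}
O\Big(\frac1{\mu R}+\frac1{\lambda R}\Big)+\|\kappa\|_{C^1}\cdot\begin{cases}O(s^{-1/2}),&s>1,\\O(\langle\delta\rangle^{-1}),&s\leq1.\end{cases}
\end{align}

Call the grating \emph{resonant} if $s\leq1$ and $|\delta|\leq1$. The radii are geometrically separated, and at most one $\lambda_i$ satisfies $|\mu-\lambda_i|<\lambda_i/2$. Hence the sum of \eqref{nonres} over all nonresonant gratings is bounded. So is the sum of $1/(\mu r)$ over dyadic $r\geq r_\ell$. Outside the resonant gratings, $|Z|$ therefore changes only by a bounded factor.

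It remains to treat the case in which the gratings $j_1\leq j\leq j_2$ of one $\sigma_\lambda$ are resonant, where $j_1\geq1$. The single grating $j=0$ has a bounded propagator in any case. We now have $\Lambda\lesssim\lambda$ and $|\mu-\lambda|\leq\lambda^{1/4}$.

\smallskip
\emph{Step 2. The resonant equation.}
Let $p_0=(\mu^2-\Lambda/r^2)^{1/2}$. Normalize $\Phi$ so that it agrees at $R_0$ with
\[
\Phi_0(r)=\mu r-\tfrac\pi2(\nu+\tfrac12)+\int_r^\infty(\mu-p_0).
\]
For the Euclidean metric, the regular solution $r^{1-n/2}J_\nu(\mu r)$ has $Z(\infty)>0$, by the asymptotics of Bessel functions. By Step 1, a multiple of it has $Z(R_0)=1+O(\lambda^{-3/4})$. For our metric we may thus assume that
\begin{align}\label{entry}
Z(R_0)=1+O(\lambda^{-1/2}).
\end{align}
Indeed, inside $R_0$ the two metrics differ only through the later $\sigma_{\lambda_i}$. At a radius $r_*$ equal to a small multiple of $1/\lambda$, the ratio $a^{n-1}\psi'/\psi$ is the minimum of $\int_0^{r_*}(u'^2-p^2u^2)a^{n-1}\rd r$ subject to $u(r_*)=1$. It depends continuously on $\sigma\in L^\infty$. Only finitely many $\ell$ and a compact set of $\mu$ occur. So \eqref{entry} holds if the next $\lambda_i$ is large enough.

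On the support of $\sigma_\lambda$ we have $\Lambda/(a^2p^2)\lesssim\lambda^{-1/2}$ and $|\Phi-\Phi_0|\lesssim\lambda^{-1/2}$. By \eqref{sigma}, the coefficient of \eqref{Z} on the $j$th grating is
\begin{align}\label{avg}
(-1)^\ell R_j^{-1}\kappa_j(r/R_j)\e^{\I\varphi(r)},\qquad\varphi\text{ real},\quad|\varphi|\lesssim s_j+|\delta_j|,
\end{align}
up to terms with primitive $O(\lambda^{-1/2})$. Put $S_\ell=U[(-1)^\ell\kappa_1]$. For $j_1\leq j\leq j_2$, the propagator over $[R_j,2R_j]$ is then
\[
U_j=S_\ell+E_j,\qquad\|E_j\|\lesssim\beta(s_j+|\delta_j|)+\lambda^{-1/2}.
\]

\smallskip
\emph{Step 3. Moving the errors to the ends.}
We have $s_j=2^{j_1-j}s_{j_1}$ and $|\delta_j|\leq2^{j-j_2}$. Also $\|S_\ell^m\|\leq1+|m|$. Let $j_*$ be the last index in $[j_1,j_2]$ with $s_j\geq|\delta_j|$, or $j_1-1$ if there is none. Put
\[
A=S_\ell^{-(j_*-j_1+1)}U_{j_*}\cdots U_{j_1},\qquad U_m\cdots U_{j_1}=B_mS_\ell^{m-j_1+1}A.
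\]
Then
\[
A=1+O(\beta s_{j_1}+J^3\lambda^{-1/2}),\qquad B_m=1+O(\beta+J^3\lambda^{-1/2}).
\]
To see this, note that $A$ is the product of the matrices $1+S_\ell^{-(j-j_1+1)}E_jS_\ell^{j-j_1}$ over $j_1\leq j\leq j_*$. For $m<j_*$, the matrix $B_m^{-1}$ is the same product with $m+1$ in place of $j_1$. For $m\geq j_*$, the matrix $B_m$ is the product of the $1+S_\ell^{m-j}E_jS_\ell^{j-m-1}$ over $j_*<j\leq m$. In each case the geometric decay absorbs the quadratic growth. Consequently,
\[
|Z(2R_m)|\approx|S_\ell^{m-j_1+1}Z_*|,\qquad Z_*=AZ(R_{j_1})=(X+\I Y)f.
\]

\smallskip
\emph{Step 4. The shear does not contract $Z_*$.}
We claim that
\[
X\approx1,\qquad|Y|\lesssim\alpha,\qquad Y\geq-O(J^{-5}).
\]
If $s_1\leq J^{-5}$, then $j_1=1$ and $A=1+O(J^{-5})$. By \eqref{entry}, \eqref{avg} and the choice of $\kappa_0$, we have $|\arg Z(R_1)|\leq\alpha+O(\lambda^{-1/2})$. This gives the claim. If $s_1>J^{-5}$, then $s_0>J^5$. By \eqref{nonres}, the grating $j=0$ has effect $o(1)$, and those with $1\leq j<j_1$ have total effect $O(\beta)+o(1)$. Thus $Z_*=1+O(\beta)+o(1)$, and $Y>0$ because $\beta\ll\alpha$.

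For even $\ell$ and $0\leq m\leq J$, it follows that $|S_\ell^mZ_*|\approx1+cm\max(Y,0)$. For odd $\ell$, we have $S_\ell(X,Y)=(X,Y-cX)$, so $|S_\ell^mZ_*|\approx1+cm$. Both expressions are nondecreasing in $m$, which completes the proof.
\end{proof}

\subsection{The cluster estimate}
We pass from $L^2$ to $L^q$ by using that $q$ is Sogge's critical exponent on $S^{n-1}$. Thus harmonics of degree $\ell$ satisfy
\begin{align}\label{sphere}
\|Y\|_{L^q(S^{n-1})}\lesssim(\ell+1)^{1/q}\|Y\|_{L^2(S^{n-1})}.
\end{align}

\begin{lemma}\label{annulus}
Let $a\approx1$ and $|a'|\lesssim1$ on $[1/2,4]$, and let $1\leq N\lesssim\mu$. Suppose that $(\Delta_g+\mu^2)u=0$ on $[1/2,4]\times S^{n-1}$, and that $u$ contains only degrees with $N\leq\ell+1<2N$. Then
\[
\|u\|_{L^q([1,2]\times S^{n-1})}\lesssim\mu^{1/2}(N/\mu)^{1/n}\big(\|u\|_{L^2}+\mu^{-1}\|\partial_ru\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
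Normalize the last factor to be one. Let $\tilde u$ be $u$ times a cutoff in $r$ that equals one on $[1,2]$. Extend $a$ to $\R$. The operator $B=a^2(\partial_r^2+\mu^2)$ is self-adjoint on $L^2(\R,a^{-2}\rd r)$.

Split the degrees into blocks of $\min(N,\lceil\mu/N\rceil)$ consecutive values. There are $O(W)$ blocks, where $W=1+N^2/\mu$. The corresponding parts of $\tilde u$ satisfy
\[
(B-\Lambda_k)\tilde u_k=f_k,\qquad\sum_k\|f_k\|_{L^2}^2\lesssim\mu^2,
\]
where the numbers $\Lambda_k\lesssim N^2$ are separated by $\gtrsim\mu$. For $y\in S^{n-1}$ put
\[
\mathcal S(y)^2=\sum_k\big(\|\tilde u_k(\cdot,y)\|_{L^2_r}^2+\mu^{-2}\|f_k(\cdot,y)\|_{L^2_r}^2\big).
\]
We have $\sup_E\sum_k\langle(E-\Lambda_k)/\mu\rangle^{-2}\lesssim1$. By the spectral theorem for $B$ and Cauchy--Schwarz, $\|\tilde u(\cdot,y)\|_{L^2_r}\lesssim\mathcal S(y)$. The same argument applied to $B\tilde u=\sum_k(\Lambda_k\tilde u_k+f_k)$ gives
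\[
\|(\partial_r^2+\mu^2)\tilde u(\cdot,y)\|_{L^2_r}\lesssim(N^2+W^{1/2}\mu)\mathcal S(y)\lesssim\mu W\mathcal S(y).
\]
The function $(1+|\xi^2-\mu^2|/(\mu W))^{-1}$ has $L^n(\R)$ norm $O(W^{1/n})$. Since $1/2-1/q=1/n$, the Hausdorff--Young inequality yields $\|\tilde u(\cdot,y)\|_{L^q_r}\lesssim W^{1/n}\mathcal S(y)$.

Finally, Minkowski's inequality and \eqref{sphere} give $\|\mathcal S\|_{L^q}\lesssim\min(N,\mu/N)^{1/2}N^{1/q}$. The product of these two bounds is $O(\mu^{1/2}(N/\mu)^{1/n})$.
\end{proof}

Let $\psi_\ell$ be the regular solution normalized by $|Z(\infty)|=1$, and put $\mathcal E_\mu\sum_\ell Y_\ell=\sum_\ell\psi_\ell Y_\ell$. The metric is Euclidean at infinity. By Stone's formula for the radial operators, the spectral measure of $P$ is $\frac2\pi\mathcal E_\mu\mathcal E_\mu^*\,\rd\mu$.

\begin{proposition}\label{ST}
For $\mu\geq1$, we have $\|\mathcal E_\mu Y\|_{L^q(\R^n)}\lesssim\mu^{1/2}\|Y\|_{L^2(S^{n-1})}$.
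\end{proposition}

\begin{proof}
Since $a'=1+O(\alpha)$, equation \eqref{ODE} gives the Rellich identity
\[
\big(a^n(\psi'^2+p^2\psi^2)+(n-1)a^{n-1}\psi\psi'\big)'=(1+O(\alpha))\,a^{n-1}\big(\psi'^2+(\mu^2+\Lambda/a^2)\psi^2\big).
\]
Integrate it from the origin, where the boundary terms vanish along a sequence because the energy is finite. Let $Y_N$ be the part of $Y$ with $N\leq\ell+1<2N$, for dyadic $N$, and put $u_N=\mathcal E_\mu Y_N$. By Proposition \ref{noamp},
\begin{align}\label{AH}
\int_{r<R}\big(|u_N|^2+\mu^{-2}|\nabla u_N|^2\big)\lesssim R\,\|Y_N\|^2,\qquad R\gtrsim N/\mu.
\end{align}
Rescaling Lemma \ref{annulus} now gives
\[
\|u_N\|_{L^q(R\leq r\leq2R)}\lesssim\mu^{1/2}\Big(\frac N{\mu R}\Big)^{1/n}\|Y_N\|,\qquad R\geq c_1N/\mu,
\]
for any fixed $c_1>0$. By Young's inequality over dyadic $N$ and $R$, these regions contribute $O(\mu^{1/2}\|Y\|)$ in total.

If $c_1$ is small and $N\geq2$, then $\Lambda/a^2\geq2\mu^2$ for $r\leq2c_1N/\mu$. The inequalities of Caccioppoli and Sobolev, with \eqref{AH}, then give
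\[
\|u_N\|_{L^q(r\leq c_1N/\mu)}\lesssim(\mu/N)\|u_N\|_{L^2(r\leq2c_1N/\mu)}\lesssim(\mu/N)^{1/2}\|Y_N\|.
\]
For $N=1$ the same bound follows directly from \eqref{AH} and Sobolev's inequality. These terms are summable in $N$.
\end{proof}

\subsection{Proof of Theorem \ref{rough}}
Give $M$ a metric that agrees with $g$ on a coordinate ball $\{r<4\}$ and is smooth outside the origin. Let $\chi\geq\mathbf 1_{[0,1]}$ have $\check\chi$ supported in a short interval around $0$. Then $\chi(P-\lambda)+\chi(-P-\lambda)$ dominates $\Pi_{[\lambda,\lambda+1]}$.

By finite propagation speed, this operator agrees on $\{r<2\}$ with the corresponding operator on $\R^n$. The latter has $L^{q'}\to L^q$ norm $O(\lambda)$, by Proposition \ref{ST} and by Sobolev's inequality for the frequencies below $1$. On $\{r>1\}$ it agrees with the operator of a smooth metric, to which Sogge's theorem applies. This proves \eqref{Sogge} for $p=q$. Larger $p$ follow from Nash's bound $\|\e^{\Delta_g/\lambda^2}\|_{q\to p}\lesssim\lambda^{n/q-n/p}$. Summing over unit windows also gives
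\begin{align}\label{L2Lq}
\|\So(\lambda+\I)\|_{2\to q}\lesssim\lambda^{-1/2}.
\end{align}

It remains to bound the resolvent from below. Take $\mu=\lambda=\lambda_i$ and $\ell=0$, so that all $s_j$ and $\delta_j$ of $\sigma_\lambda$ vanish. Let $\psi_1$ be the regular solution normalized by \eqref{entry}. Let $\psi_2$ be the solution with $Z(R_0)=\I$.

We have $U[\kappa_0]1=f$ and $\det U[\kappa_0]=1$. After the $m$th grating, the coordinates $(X,Y)$ of $\psi_1$ and $\psi_2$ are therefore $(1,0)$ and $(X_0+cm,1)$, with $|X_0|\lesssim1$. By \eqref{avg}, the errors are $O(J^3\lambda^{-1/2})$. Hence $\psi_2-cJ\psi_1$ satisfies
\[
|Z|\approx J\ \text{ on }[C_0/\lambda,R_1],\qquad|Z|\lesssim1+J-m\ \text{ on }[R_m,2R_m],
\]
and $|Z|\lesssim1$ for $r\geq2R_J$.

Let $\zeta$ be a cutoff that equals one on $[0,1]$ and vanishes on $[2,\infty)$. Put
\[
u=\zeta(r)\big((1-\zeta(\lambda r/C_0))\psi_2-cJ\psi_1\big).
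\]
The bounds on $Z$ and \eqref{AH} give $\|u\|_{L^2}\lesssim1$. Integrating over $2C_0/\lambda\leq r\leq4C_0/\lambda$ gives $\|u\|_{L^q}\gtrsim J\lambda^{1/2}$.

Write $(\Delta_g+(\lambda+\I)^2)u=F+G$, where $F$ comes from differentiating the inner cutoff. This term involves only $\psi_2$, which has $|Z|\approx1$ there. So
\[
\|F\|_{L^{q'}}\lesssim\lambda^2\lambda^{\frac{n-1}2}\lambda^{-\frac n{q'}}=\lambda^{1/2}.
\]
The term $G$ consists of $(2\I\lambda-1)u$ and the commutator with the outer cutoff, so $\|G\|_{L^2}\lesssim\lambda$. By \eqref{L2Lq},
\[
J\lambda^{1/2}\lesssim\|u\|_{L^q}\lesssim\lambda^{1/2}\big(\|\So(\lambda+\I)\|_{q'\to q}+1\big).
\]
Since $J\approx\log(\lambda\omega(1/\lambda))\to\infty$, the theorem follows.\qed

\end{document}
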